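\documentclass[preprint, pra, amsmath]{revtex4}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\newcounter{req}

\title{Absence of Zero Energy Ground States in Three--Particle Systems with a Resonant Pair: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gridnev says that three particles in $\mathbb{R}^3$ with non--positive pair potentials have no square integrable ground state at zero energy when one of the pairs has a zero energy resonance. We give an elementary proof, in which the Schr\"odinger equation is tested against the resonance function of the pair multiplied by a cutoff. Neither resolvent expansions nor estimates of three--body Green's functions are needed. The same proof allows the exponential fall off of the resonant potential to be replaced by $O(|x|^{-3-\delta})$.
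\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In \cite{gridnev1} Gridnev showed that a 3--body system at its coupling constant threshold has a square integrable zero energy state, provided that its pairs have neither bound states nor zero energy resonances. In \cite{gridnev2} he proved that a single resonant pair rules out such a ground state; both results were published in \cite{gridnev3}. The proof of the second result, which is the only one known to us, builds on \cite{klaus,sobolev}. It continues the Birman--Schwinger operator of the pair analytically, extracts the pole of the 2--body resolvent and inserts it into a lower bound on the wave function. After a partial Fourier transform the pole term is shown to diverge in norm, and the remainder is controlled by operator estimates from \cite{gridnev1}.

Here we replace these steps by one integration by parts. The resonance function of the pair, multiplied by a cutoff at the distance $R$, solves the Schr\"odinger equation for the pair and a free third particle up to an error. This error lives at distances of order $R$ and its $L^2$ norm stays bounded, so its scalar product with any fixed $L^2$ function tends to zero. It follows that a zero energy ground state must vanish wherever the third particle interacts with the pair, and from this that it vanishes everywhere.

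Testing against rescaled cutoffs is a classical way to prove Liouville theorems for non--negative solutions, see \cite{mitidieri}; for a recent use of cutoffs multiplied by a transverse ground state see \cite{chen}. Our contribution is the observation that this device suffices for Gridnev's theorem. Positivity of the ground state is also central to \cite{gridnev2} and to the one--body criteria of \cite{brink}. Sec.~\ref{sec:2} supplies the resonance function and Sec.~\ref{sec:3} proves the theorem, using only textbook facts. The last section contains an example and recalls the consequence for weakly bound states.

\section{A 2--Body System at Critical Coupling}\label{sec:2}

Let $V(x) := V_{12}(\alpha x)$ be the potential of the pair $\{1,2\}$, where $\alpha = \hbar/\sqrt{2\mu_{12}}$ and $\mu_{12}$ is the reduced mass. In these units the Hamiltonian of the pair is
\begin{equation}\label{h}
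h := -\Delta_x - V(x) \quad \textrm{in } L^2(\mathbb{R}^3).
\end{equation}
We impose two requirements.
\begin{list}{R\arabic{req}}
{\usecounter{req}\setlength{\rightmargin}{\leftmargin}}
\item $0 \leq V(x) \leq b\,(1+|x|)^{-3-\delta}$ for some $b, \delta > 0$.
\item $h \geq 0$, while $h - \varepsilon V$ has a negative eigenvalue for every $\varepsilon > 0$.
\end{list}
R2 is the resonance condition of \cite{gridnev2}, and R1 is implied by the exponential bound assumed there. Below $C$ denotes finite constants, which may change from line to line but do not depend on $x$, $y$, $n$ or $R$.

By R1 we have
\begin{equation}\label{conv}
\int d^3x' \, \frac{V(x')}{|x-x'|^{j}} \leq \frac{C}{(1+|x|)^{j}} \qquad (j = 1,2).
\end{equation}
Indeed, set $r = (1+|x|)/2$. The region $|x-x'| \geq r$ contributes at most $\|V\|_1 r^{-j}$. In the remaining ball $1+|x'| \geq r$, so $V(x') \leq b r^{-3}$ and the contribution is at most $4\pi b r^{-j}$.

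The existence of a resonance function is well known \cite{klaus,sobolev}. We need only a positive subsolution, which can be obtained directly from Fatou's lemma.

\begin{lemma}\label{lem:1}
If R1-2 hold, there is a strictly positive $u \in C^1(\mathbb{R}^3)$ with $\Delta u \in L^\infty(\mathbb{R}^3)$ such that
\begin{equation}\label{u}
-\Delta u \leq V u, \qquad u(x) + |x|\,|\nabla u(x)| \leq \frac{C}{|x|}.
\end{equation}
\end{lemma}

\begin{proof}
By R2, for $n = 1, 2, \ldots$ there are $k_n > 0$ and $\phi_n \neq 0$ with $(-\Delta + k_n^2)\phi_n = (1+1/n) V \phi_n$. Clearly $V\phi_n \neq 0$, so we can normalize $\int V|\phi_n|^2 = 1$. Let $G(x) := (4\pi|x|)^{-1}$. The operator $(-\Delta + k_n^2)^{-1}$ is the convolution with $e^{-k_n|x|}G(x) \leq G(x)$. Hence, by the Cauchy--Schwarz inequality and (\ref{conv}),
\begin{equation}\label{phin}
|\phi_n| \leq (1+1/n)\, G * (V|\phi_n|) \leq 2\,(G^2 * V)^{1/2} \leq C .
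\end{equation}
Thus $v := \limsup_{n\to\infty} |\phi_n|$ is bounded. We apply Fatou's lemma for upper limits to the normalization and to the first inequality in (\ref{phin}), with the integrable majorants $CV$ and $C\,G(x-\cdot)V$ respectively. This gives
\begin{equation}
\int V v^2 \geq 1, \qquad v \leq G*(Vv) =: u .
\end{equation}
The function $Vv$ is bounded, integrable, non--negative and non--zero. Therefore its Newtonian potential $u$ is strictly positive and of class $C^1$, with $\nabla u = (\nabla G)*(Vv)$ and $-\Delta u = Vv \leq Vu$. Since $Vv \leq CV$, the bounds on $u$ and $\nabla u$ are the cases $j=1$ and $j=2$ of (\ref{conv}).
\end{proof}

\section{Main Result}\label{sec:3}

After the center of mass is removed, the Hamiltonian of three particles with positions $r_i \in \mathbb{R}^3$ reads
\begin{equation}\label{H}
H = H_0 - V(x) - U(x,y), \qquad H_0 = -\Delta_x - \Delta_y ,
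\end{equation}
where $U := V_{13}(r_1-r_3) + V_{23}(r_2-r_3)$. Here $x = (r_1-r_2)/\alpha$, and $y$ is the suitably scaled Jacobi vector from the center of mass of the pair to the third particle. We write $\xi = (x,y) \in \mathbb{R}^6$. The remaining requirement is
\begin{list}{R\arabic{req}}
{\usecounter{req}\setlength{\rightmargin}{\leftmargin}}
\setcounter{req}{2}
\item $V_{13}, V_{23} \in L^2(\mathbb{R}^3) + L^\infty(\mathbb{R}^3)$ and $V_{13}, V_{23} \geq 0$.
\end{list}
By Kato's theorem such pair potentials are $H_0$--bounded with relative bound zero \cite{reed}. So $H$ is self--adjoint on $D(H_0) = \{f \in L^2 : \Delta f \in L^2\}$, and its quadratic form is
\begin{equation}
q(f) = \|\nabla f\|^2 - \int d^6\xi \, (V+U)|f|^2
\end{equation}
with the domain $\{f \in L^2 : \nabla f \in L^2\}$.

\begin{theorem}\label{th:1}
Let R1-3 hold and let $H \geq 0$. Then the only solution $\psi_0 \in D(H_0)$ of $H\psi_0 = 0$ is $\psi_0 = 0$.
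\end{theorem}

This contains Theorem~1 of \cite{gridnev2}, where it is assumed in addition that $V$ falls off exponentially, that the bounded parts of $V_{13}, V_{23}$ vanish at infinity and that $V_{23} \neq 0$.

Let us first construct the test function. We fix a smooth $\theta \colon \mathbb{R} \to [0,1]$ with $\theta(s) = 1$ for $s \leq 1$ and $\theta(s) = 0$ for $s \geq 4$. With $u$ from Lemma~\ref{lem:1} and $R > 0$ we set
\begin{equation}\label{fR}
\eta_R(\xi) := \theta\bigl(|\xi|^2/R^2\bigr), \qquad f_R(\xi) := u(x)\,\eta_R(\xi) .
\end{equation}
The functions $f_R$ and $\Delta f_R$ are bounded and compactly supported, so $f_R \in D(H_0)$.

\begin{lemma}\label{lem:2}
The inequality $Hf_R \leq -Uf_R + e_R$ holds almost everywhere, where $e_R$ is supported in the shell $S_R := \{R \leq |\xi| \leq 2R\}$ and $\|e_R\| \leq C$.
\end{lemma}

\begin{proof}
By the product rule
\begin{gather}
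Hf_R = \eta_R\,(-\Delta u - Vu) - Uf_R + e_R , \label{prod}\\
e_R := -u\,\Delta\eta_R - 2\nabla u \cdot \nabla_x \eta_R .
\end{gather}
The first term on the rhs of (\ref{prod}) is non--positive by (\ref{u}). The derivatives of $\eta_R$ vanish outside $S_R$ and satisfy $|\Delta \eta_R| \leq C/R^2$ and $|\nabla_x \eta_R| \leq C|x|/R^2$. Hence (\ref{u}) gives $|e_R| \leq C R^{-2}|x|^{-1}$, and
\begin{equation}\label{count}
\|e_R\|^2 \leq \frac{C}{R^4} \int_{|x| \leq 2R} \frac{d^3x}{|x|^2} \int_{|y| \leq 2R} d^3y = \frac{C}{R^4} \cdot 8\pi R \cdot \frac{32\pi R^3}{3} .
\end{equation}
The rhs does not depend on $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $\psi := |\psi_0|$. Since $|\nabla \psi| \leq |\nabla \psi_0|$ almost everywhere \cite{lieb}, we have $\|H^{1/2}\psi\|^2 = q(\psi) \leq q(\psi_0) = 0$. Thus $\psi \in D(H)$ and $H\psi = 0$. Because $\psi \geq 0$, Lemma~\ref{lem:2} yields
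\begin{equation}
0 = (f_R, H\psi) = (Hf_R, \psi) \leq -(Uf_R, \psi) + (e_R, \psi) .
\end{equation}
Now $Uf_R\psi \geq 0$ everywhere and $f_R = u$ for $|\xi| \leq R$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
\int_{|\xi| \leq R} d^6\xi \; U u\, \psi \leq C \left( \int_{S_R} d^6\xi \; \psi^2 \right)^{1/2} .
\end{equation}
The rhs goes to zero for $R \to \infty$ because $\psi \in L^2$. As $U \geq 0$ and $u > 0$, we conclude that $U\psi_0 = 0$. Then, using $h \geq 0$ in the variable $x$,
\begin{equation}
0 = q(\psi_0) = (\psi_0, h\psi_0) + \|\nabla_y \psi_0\|^2 \geq \|\nabla_y \psi_0\|^2 .
\end{equation}
So $\psi_0$ does not depend on $y$, and being square integrable it is zero.
\end{proof}

\begin{remark}
Since $f_R$ has compact support, (\ref{key}) holds for every solution $\psi \geq 0$ of $H\psi = 0$ that is locally in $D(H_0)$. If $U\psi \neq 0$, all sufficiently large shells $S_R$ therefore carry a norm bounded away from zero. Summing over dyadic shells we get $\int_{|\xi| \leq R} \psi^2 \geq c \ln R$ for large $R$, with $c > 0$. This is the counterpart of the logarithmic divergence found in momentum space in \cite{gridnev2}.
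\end{remark}

\begin{remark}
In (\ref{count}) the weight $|x|^{-2}$ makes $x$ count as one dimension, while $y$ contributes three. The total of four is the largest dimension in which $\|\Delta \eta_R\|$ stays bounded for $R \to \infty$. The resemblance of the present problem to a 2--body problem in four dimensions was pointed out in \cite{gridnev4}.
\end{remark}

\section{Example}\label{sec:4}

A resonant potential that satisfies R1 without falling off exponentially is
\begin{equation}
V(x) = \frac{3}{(1+|x|^2)^2}, \qquad \textrm{for which} \quad u(x) = \frac{1}{\sqrt{1+|x|^2}}
\end{equation}
solves $-\Delta u = Vu$. Let us check R2. Integration by parts gives $(ug, h\,ug) = \int u^2|\nabla g|^2$ for $g \in C_0^\infty(\mathbb{R}^3)$, so $h \geq 0$. For $g = \theta(|x|^2/R^2)$ this expression is $O(1/R)$, whereas $(ug, Vug) \to \int Vu^2 > 0$ for $R \to \infty$. Thus $h - \varepsilon V$ has negative spectrum for all $\varepsilon > 0$, and this spectrum is discrete because $V$ vanishes at infinity.

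Finally, we recall how Theorem~\ref{th:1} leads to the spreading of weakly bound states; this argument is taken from \cite{gridnev2,gridnev3}. Under R1-3 let $H(\lambda) := H_0 - V - \lambda U$. Suppose that $\lambda_n \to \lambda_{cr} \geq 0$, $H(\lambda_{cr}) \geq 0$ and $H(\lambda_n)\psi_n = E_n\psi_n$, where $\|\psi_n\| = 1$ and $E_n \to 0$. The potentials have relative bound zero, so $\sup_n \|H_0\psi_n\| < \infty$. Every weak limit point of $\psi_n$ then lies in $D(H_0)$ and is annihilated by $H(\lambda_{cr})$, so it is zero by Theorem~\ref{th:1}. By Rellich's compactness theorem
\begin{equation}
\lim_{n \to \infty} \int_{|\xi| \leq R} d^6\xi \; |\psi_n(\xi)|^2 = 0 \qquad \textrm{for every } R > 0 .
\end{equation}
For a tuning of the coupling constants that produces such sequences of ground states see the last section of \cite{gridnev2}.

\end{document}
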